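# On the Number of Partial Hadamard Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the $p\times N$ matrices with entries $\pm1$ and orthogonal rows, using the Fourier transform of the joint distribution of the fields that a new row produces on the earlier ones. We obtain an asymptotic formula for all $N$ divisible by four and all $p\le cN^{2/3}/\log N$. The earlier formulas required $p\le cN^{1/3}$. In the same range, choosing the rows one at a time gives an almost uniformly distributed matrix.

## 1. Introduction and Main Results

A partial Hadamard matrix is a $p\times N$ matrix with entries $\pm1$ and pairwise orthogonal rows. For $p\ge3$ it can exist only if $4\mid N$, and the Hadamard conjecture asserts that one may then take $p=N$. Algebraic constructions reach $p=N-O(N^{3/4})$ [10]. Much less is known about the number $M(p,N)$ of these matrices.

De Launey and Levin [3] expressed $2^{-pN}M(p,N)$ as the return probability of a random walk in dimension $p(p-1)/2$. They proved that $M(p,N)$ is asymptotic to

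$$M^g(p,N)\equiv 2^{pN+(p-1)^2}(2\pi N)^{-p(p-1)/4}\tag{1.1}$$

when $N$ grows faster than $p^{12}$. Canfield [1] lowered the exponent to 4. Davis [2] reached $N/p^3\to\infty$, and found the first correction to (1.1) when $N/p^3$ is a sufficiently large constant. The general theorem of Kuperberg, Lovett and Peled [8] on orthogonal arrays also needs $N$ to be a large power of $p$. To our knowledge, the asymptotics below the cubic regime have remained open. We determine them for $N\ge C(p\log p)^{3/2}$. This includes a range where the walk makes fewer steps than it has dimensions.

Our method has parallels in the work of Feng, Shcherbina and Tirozzi [4] on the capacity of the Hopfield model. They write the Fourier transform of the joint distribution of the effective fields in terms of products of cosines. They then separate a small number of exceptional variables, and compare the rest, after smoothing, with the Gaussian case. We take similar steps with the following fields.

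**Definition 1.** Let ${\cal H}_k$ be the set of $k\times N$ partial Hadamard matrices. Let $A\in{\cal H}_k$ have rows $\xi^1,\dots,\xi^k$ and columns $a_1,\dots,a_N$. The fields generated by $\sigma\in\{-1,1\}^N$ are

$$z_\mu(\sigma)\equiv(\xi^\mu,\sigma),\qquad \mu=1,\dots,k.$$

We write $S(A)$ for the number of $\sigma$ whose fields all vanish.

Thus $M(k+1,N)=\sum_{A\in{\cal H}_k}S(A)$. Ferber, Jain and Zhao [5] used this recursion, with inequalities of Halász type [6], to bound the number of Hadamard matrices from above. For an asymptotic formula we need $S(A)$ with relative error $o(1/p)$ on average. We must also show that structured matrices, which can have far more extensions than typical ones, do not dominate the sum.

**Theorem 1.** *There is an absolute constant $c_0>0$ such that, if $4\mid N$ and*

$$2\le p\le c_0\frac{N^{2/3}}{\log N},\tag{1.2}$$

*then*

$$M(p,N)=M^g(p,N)\exp\Big\{-\frac{p(p-1)(2p-1)}{24N}-\frac{p^4}{48N^2}-\frac{p^5}{120N^3}+O\Big(\frac{p^3}{N^2}\Big)\Big\}.\tag{1.3}$$

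*The implied constant is absolute. In particular, the error term tends to zero uniformly in the range (1.2).*

**Remark 1.** If $p^3/N\to x\in[0,\infty]$ within (1.2), then $M(p,N)/M^g(p,N)\to e^{-x/12}$. So in this range the formula of de Launey and Levin holds if and only if $p^3=o(N)$. The second and third terms in (1.3) become visible at $p\asymp N^{1/2}$ and $p\asymp N^{3/5}$.

**Remark 2.** The number of two-level orthogonal arrays of strength two, with $N$ labelled runs and $p-1$ labelled factors, is $2^{-N}M(p,N)$. Theorem 1 therefore counts them as well.

Consider now the sequential procedure that chooses each row uniformly among the sign vectors orthogonal to the earlier rows, and fails if there is none.

**Theorem 2.** *Under the assumptions of Theorem 1, the law of the outcome of $p$ steps of this procedure is within total variation distance $O(p^3/N^2)$ of the uniform law on ${\cal H}_p$.*

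**Remark 3.** We obtain no asymptotic formula for $p$ larger than in (1.2). That range, which for $p=N$ contains the Hadamard conjecture, remains open.

In Sec. 2 we derive Theorems 1 and 2 from Lemmas 1–5, which are stated where they are needed. The lemmas are proved in Sec. 3.

## 2. Proof of Main Results

Below, $c$, $C$ and the constants in $O(\cdot)$ are absolute and do not depend on $c_0$. We take $c_0$ sufficiently small, which also forces $N$ to be large. Put $L=\log N$ and $M_k=M(k,N)$, with $M_0=1$. We use (1.2) in the form $p^3L^3\le c_0^3N^2$. The norm $|\cdot|$ is Euclidean, for matrices as well as vectors.

*Proof of Theorem 1.* Let $A\in{\cal H}_k$ with $1\le k\le p$. For $\theta\in{\bf R}^k$ put

$$y_j=(a_j,\theta),\qquad D(\theta)=\sum_{j=1}^N\sin^2y_j .$$

Orthogonality gives $|y|^2=N|\theta|^2$. For uniform $\sigma$, the Fourier transform of the joint distribution of the fields is $\prod_j\cos y_j$.

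This function is periodic with respect to the lattice

$$\Gamma=\Big\{\tfrac\pi2 n:\ n\in{\bf Z}^k,\ \textstyle\sum_\mu n_\mu\text{ even}\Big\}.$$

Indeed, a shift by $\frac\pi2n$ changes each $y_j$ by a multiple of $\pi$. It multiplies the product by $(-1)^{\frac12\sum n_\mu r_\mu}$, where $r_\mu$ are the row sums of $A$. These sums are even. They are also congruent modulo 4, because two rows differ in $N/2$ places and $N/2$ is even. Hence the sign is $+1$.

Let $\Omega$ be the Voronoi cell of $\Gamma$. It has volume $2(\pi/2)^k$ and contains the unit ball. Define

$$G_k=(2\pi/N)^{k/2},\qquad S^g_k=2^{N-1}(2/\pi)^kG_k,\qquad S_0^g=2^N .$$

Fourier inversion gives

$$S(A)=\frac{S_k^g}{G_k}\int_\Omega\prod_{j=1}^N\cos y_j\,d\theta .\tag{2.1}$$

The Gaussian case shows what to expect. If we replace each cosine by $e^{-y_j^2/2}$ and $\Omega$ by ${\bf R}^k$, the integral becomes $G_k$, and

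$$\prod_{k=0}^{p-1}S_k^g=M^g(p,N).\tag{2.2}$$

We have to compute the correction near the origin and show that the rest of $\Omega$ is negligible for almost all $A$.

For the first task, let

$$B=\{\theta:\max_j|y_j|\le\tfrac12\},\qquad I(A)=\int_B\prod_j\cos y_j\,d\theta .$$

Since $|\theta|\le1/2$ on $B$, we have $B\subset\Omega$. The matrix $P=N^{-1}A^TA$ is an orthogonal projection with $P_{jj}=k/N$ and $|P_{jl}|\le k/N$. Put

$$\Phi(A)=\sum_{j\ne l}P_{jl}^4,\qquad e_k=\frac{k^2}{4N}+\frac{k^3}{12N^2}+\frac{k^4}{24N^3}.$$

Since $\sum_{j,l}P_{jl}^2=k$, we always have $\Phi(A)\le k^3/N^2=o(1)$.

**Lemma 1.** *For every $A\in{\cal H}_k$,*

$$I(A)=G_k\exp\{-e_k+O(p^2/N^2+\Phi(A))\}.$$

For the second task, fix

$$K=40pL,\qquad s=\Big\lfloor\frac N{4000L}\Big\rfloor,\qquad R=\Big(\frac s{4N}\Big)^{1/2}.$$

**Definition 2.** A *resonance* of $A$ is a point $\theta$ with ${\rm dist}(\theta,\Gamma)\ge R$ and $D(\theta)<K$. The *defect* $d(A)$ is the least codimension of a subspace $V\subset{\bf R}^k$ such that

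$$\sum_{j\in J}(a_j,\eta)^2\le\frac N{16}|\eta|^2\qquad\text{for all }\eta\in V\text{ and all }|J|\le s.\tag{2.3}$$

The matrix $A$ is *regular* if it has no resonances and $d(A)=0$.

Deleting rows does not create resonances and does not increase the defect. To see this, pad $\theta$ or $\eta$ with zeros, and note for the first claim that $R<\pi/4$. In particular, deleting rows preserves regularity.

**Lemma 2.** *If $A\in{\cal H}_k$ is regular, then*

$$S(A)=S_k^g\exp\{-e_k+O(p^2/N^2+\Phi(A))\}.\tag{2.4}$$

*Moreover, for every $w\in\{-1,1\}^N$, the average of $(w,\sigma)^2$ over the $S(A)$ solutions of $A\sigma=0$ is at most $N+3k$.*

The main step is the following statement.

**Proposition 1.** *For $1\le k\le p$ the set ${\cal H}_k$ is nonempty, and the proportion of its elements that are not regular is at most $e^{-cN}$.*

A direct union bound cannot prove this. Conditioning on orthogonality costs a factor of about $N^{p^2/4}$, whereas for independent entries a single exceptional direction has probability $e^{-O(N)}$. So we first show only that there are few exceptional directions. The next lemma shows that few such directions increase the number of extensions only slightly, and this lets us repeat the union bound at a much lower cost.

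**Lemma 3.** *Suppose that $A\in{\cal H}_k$ has no resonances and $d(A)\le r$. Then for all $h\in{\bf R}^N$,*

$$\sum_{\sigma:\,A\sigma=0}e^{(h,\sigma)}\le S_k^g\,e^{|h|^2+u_r},\qquad u_r=rL+C\Big(1+\frac{p^2L^3}N\Big).$$

**Lemma 4.** *Let $\nu$ be a nonnegative measure on ${\cal H}_k$ such that $\int e^{(H,A)}d\nu(A)\le e^{\Lambda+|H|^2}$ for all real $k\times N$ matrices $H$. Then for every integer $r\ge0$,*

$$\nu\{d(A)>r\}\le\exp\{\Lambda-(r+1)N/400\}.$$

Resonances will be excluded by resampling a block of rows, with the help of one more lemma.

**Lemma 5.** *There are absolute constants $C_1,c_1>0$ with the following property. Let $\theta\in[-\pi/4,\pi/4]^m$ satisfy $|\theta|^2\ge C_1K/N$. Let $b_1,\dots,b_N$ be real numbers, and let $x_1,\dots,x_N$ be independent and uniform in $\{-1,1\}^m$. Then*

$${\rm Prob}\Big\{\sum_j\sin^2(b_j+(x_j,\theta))\le2K\Big\}\le e^{-c_1N}.$$

*Proof of Proposition 1.* We use induction on $k$. By the induction hypothesis, at least half of ${\cal H}_j$ is regular for $1\le j<k$. So (2.4), together with $M_1=2^N$, gives

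$$M_{j+1}\ge M_jS^g_je^{-C(1+p^2/N)}\ge M_j2^NN^{-p}\qquad(0\le j<k).\tag{2.5}$$

In particular $M_k>0$.

*Step 1: resonances.* Suppose that $\theta$ is a resonance of $A\in{\cal H}_k$. Write $\theta=\frac\pi2n+\theta'$ with $n\in{\bf Z}^k$ and $\theta'\in[-\pi/4,\pi/4]^k$. Let $\varepsilon\in\{0,1\}$ be the parity of $\sum n_\mu$. Then

$$D(\theta)=\sum_j\sin^2\big((a_j,\theta')+\varepsilon\pi/2\big).$$

If $|\theta'|<R$, then $\varepsilon=1$, and so $D(\theta)\ge N-NR^2>K$. This is impossible, hence $|\theta'|\ge R$.

Put $m=\lfloor c_1N/(2pL)\rfloor$. Fix a partition of the rows into at most $1+p/m$ blocks of size at most $m$. By (1.2),

$$\frac{2C_1K}N\Big(1+\frac pm\Big)\le C\Big(\frac{pL}N+\frac{p^3L^2}{N^2}\Big)\le R^2 .$$

Thus the restriction of $\theta'$ to some block $Q$ satisfies $|\theta'_Q|^2\ge2C_1K/N$. Round $\theta'$ towards zero to the grid $N^{-3}{\bf Z}^k$. This changes $D$ by at most 1 and leaves $|\theta'_Q|^2\ge C_1K/N$.

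There are at most $2pN^{4p}$ choices of $Q$, $\varepsilon$ and the grid point. Fix one choice. The rows outside $Q$ form an element of ${\cal H}_{k-|Q|}$. Given these rows, we apply Lemma 5 to the rows in $Q$, ignoring their orthogonality. By (2.5), the number of matrices corresponding to this choice is at most

$$M_{k-|Q|}\,2^{N|Q|}e^{-c_1N}\le M_kN^{pm}e^{-c_1N}\le M_ke^{-c_1N/2}.$$

Hence the proportion of matrices with a resonance is at most $e^{-c_1N/3}$.

*Step 2: the defect is small.* Let $\nu$ be the uniform probability measure on ${\cal H}_k$. Summing over all sign matrices and using (2.5), we get

$$\int e^{(H,A)}d\nu\le\frac{2^{kN}}{M_k}e^{|H|^2/2}\le e^{p^2L+|H|^2}.$$

Put $r=\lfloor800p^2L/N\rfloor$. Lemma 4 gives $\nu\{d(A)>r\}\le e^{-N/800}$.

*Step 3: the defect is zero.* Let $\nu'$ be the restriction of $\nu$ to the matrices with no resonances and with $d(A)\le r$. For every $j$, the first $j$ rows of such a matrix have the same two properties. We may therefore sum over the rows one at a time, starting with the last, and apply Lemma 3. For the first row we use $\cosh x\le e^{x^2/2}$. By the first inequality in (2.5),

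$$\int e^{(H,A)}d\nu'\le\frac{e^{|H|^2+ku_r}}{M_k}\prod_{j=0}^{k-1}S_j^g\le e^{\Lambda+|H|^2},$$

where

$$\Lambda=C\Big(p+\frac{p^3L^3}N\Big)\le\frac N{800}.$$

Lemma 4, now with $r=0$, gives $\nu'\{d(A)>0\}\le e^{-N/800}$.

The three exceptional proportions add up to at most $e^{-cN}$, with $c$ independent of $k$. This completes the induction. ∎

It remains to control $\Phi$ on average. Let $\langle\cdot\rangle_k$ denote the uniform average over ${\cal H}_k$, and let $A_l$ be the matrix formed by the first $l$ rows of $A$.

**Proposition 2.** *For $1\le l\le k\le p$ we have $\langle\Phi(A_l)\rangle_k\le Cp^2/N^2$.*

*Proof.* Expanding the fourth powers gives

$$\Phi(A_l)+\frac{l^4}{N^3}=\frac1{N^4}\sum_{\mu_1,\dots,\mu_4\le l}T_\mu^2,\qquad T_\mu=\sum_j\xi_j^{\mu_1}\xi_j^{\mu_2}\xi_j^{\mu_3}\xi_j^{\mu_4}.$$

For at most $3l^2$ quadruples the indices coincide in pairs, and then $T_\mu=N$. For the other quadruples with a repeated index, $T_\mu=0$ by orthogonality.

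Suppose the four indices are distinct, and condition on all rows except $\xi^{\mu_4}$. That row is then uniform among the sign vectors orthogonal to the others. By Proposition 1, the other rows form a regular matrix with probability at least $1-e^{-cN}$. Apply Lemma 2 with $w_j=\xi_j^{\mu_1}\xi_j^{\mu_2}\xi_j^{\mu_3}$ to get

$$\langle T_\mu^2\rangle_k\le N+3p+N^2e^{-cN}\le N+4p.$$

The contribution of the term $N$ is cancelled by $l^4/N^3$. Hence

$$\langle\Phi(A_l)\rangle_k\le\frac{3p^2}{N^2}+\frac{4p^5}{N^4}\le\frac{7p^2}{N^2}.\qquad∎$$

We can now finish the proof of Theorem 1. For $1\le k<p$, the sum of $S(A)$ over regular $A\in{\cal H}_k$ counts the elements of ${\cal H}_{k+1}$ whose first $k$ rows are regular. These include all regular elements of ${\cal H}_{k+1}$. By Proposition 1, the sum equals $M_{k+1}(1+O(e^{-cN}))$.

On the other hand, we can evaluate the same sum by (2.4) and Propositions 1 and 2. This gives

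$$M_{k+1}=M_kS_k^g\exp\{-e_k+O(p^2/N^2)\}.\tag{2.6}$$

Multiply these relations, and use (2.2) together with

$$\sum_{k=1}^{p-1}e_k=\frac{p(p-1)(2p-1)}{24N}+\frac{p^4}{48N^2}+\frac{p^5}{120N^3}+O\Big(\frac{p^3}{N^2}\Big).$$

We obtain (1.3). ∎

*Proof of Theorem 2.* The procedure produces a given $A\in{\cal H}_p$ with probability

$$\pi(A)=2^{-N}\prod_{k=1}^{p-1}S(A_k)^{-1}.$$

If $A$ is regular, so is every $A_k$. Then (2.4) and (2.6) give

$$|\log(M_p\,\pi(A))|\le C\Big(\frac{p^3}{N^2}+\sum_{k<p}\Phi(A_k)\Big).$$

Counting failure as one more outcome, the total variation distance equals $\langle(1-M_p\,\pi(A))_+\rangle_p$. By Propositions 1 and 2, this is $O(p^3/N^2)$. ∎

## 3. Auxiliary Results

We use three standard facts about a standard Gaussian vector.

(a) If $F$ is $\ell$-Lipschitz and has median zero, then ${\rm Prob}\{F>x\}\le e^{-x^2/2\ell^2}$ for $x>0$ [9].

(b) If $F$ is a concave polynomial, then ${\bf E}e^{F-{\bf E}F}\le\exp\{\frac12{\bf E}|\nabla F|^2\}$. Indeed, let $\gamma$ be the Gaussian measure. The probability measure proportional to $e^Fd\gamma$ satisfies the Bakry–Émery logarithmic Sobolev inequality [9]. Applied to the density of $\gamma$ with respect to that measure, the inequality is exactly this bound.

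(c) For polynomials $Y$ of degree at most 8 we have $\|Y\|_8\le C\|Y\|_2$. Moments of Wick powers are given by the diagram formula [7].

*Proof of Lemma 1.* Put $\alpha=k/N$. Then $N\alpha^3=o(1)$, and so $N\alpha^5\le\alpha^2$. Let

$$q(y)=-\frac{y^4}{12}-\frac{y^6}{45}-\frac{17y^8}{2520}.$$

On $B$ we have $\sum_j\log\cos y_j=-|y|^2/2+\sum_jq(y_j)+W$, where $-C\sum_jy_j^{10}\le W\le0$.

We choose the variance of the comparison Gaussian so that no second-order chaos remains. Define $v>0$ and $b$ by

$$b=v+2v^2+\tfrac{17}3v^3,\qquad v(1+b)=\alpha .$$

Then $v=\alpha(1-x)$ with $x=\alpha+O(\alpha^2)$. Let $\theta$ be a centred Gaussian vector with covariance ${\bf I}/(N(1+b))$. The vector $y$ then has covariance $P/(1+b)$, and each $y_j$ has variance $v$. Put

$$g(y)=by^2/2+q(y),\qquad Y=\sum_j\big(g(y_j)-{\bf E}g(y_j)\big).$$

With this notation,

$$I(A)=G_k\,(1+b)^{-k/2}e^{N{\bf E}g(y_1)}\;{\bf E}\big[{\bf 1}_Be^{Y+W}\big].\tag{3.1}$$

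The logarithm of the middle factor, divided by $N$, is

$$\frac\alpha2\big(\log(1-x)+x\big)-\frac{v^2}4-\frac{v^3}3-\frac{17v^4}{24}=-\frac{\alpha^2}4-\frac{\alpha^3}{12}-\frac{\alpha^4}8+O(\alpha^5).\tag{3.2}$$

In this expansion we used $-\alpha x^2/4+\alpha^2x/2=\alpha^3/4-\alpha(x-\alpha)^2/4$.

Next we show that ${\bf E}e^{2Y}\le C$. The function $F=\sum_jq(y_j)$ is concave. In standard Gaussian coordinates,

$${\bf E}|\nabla F|^2\le\sum_j{\bf E}q'(y_j)^2\le CN\alpha^3.$$

So ${\bf E}e^{4(F-{\bf E}F)}\le C$ by (b). The remaining part of $Y$ is a centred $\chi^2_k$ variable multiplied by $b/(2(1+b))$, and $b^2k\le CN\alpha^3$. Its exponential moment of order four is therefore bounded too. The claim follows by the Cauchy–Schwarz inequality.

We have $\|\sum_jy_j^{10}\|_2\le CN\alpha^5$ and ${\rm Prob}\{\theta\notin B\}\le2Ne^{-N/8k}$. Another application of the Cauchy–Schwarz inequality gives

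$${\bf E}[{\bf 1}_Be^{Y+W}]={\bf E}e^Y+O(\alpha^2).\tag{3.3}$$

By the choice of $b$, we have ${\bf E}g''(y_1)=0$. Hence the Hermite expansion of $Y$ is $Y=Y_4+Y_6+Y_8$, where

$$Y_m=\frac{g_m}{m!}\sum_j:\!y_j^m\!:\,,\qquad g_m={\bf E}g^{(m)}(y_1).$$

Here $g_4=-2+O(\alpha)$ and $g_6,g_8=O(1)$. Put $\Psi=\sum_{j,l}P_{jl}^4=N\alpha^4+\Phi(A)$. By the diagram formula,

$${\bf E}Y_4^2=\tfrac16(1+O(\alpha))\Psi,\qquad{\bf E}Y_6^2+{\bf E}Y_8^2\le C\alpha^2\Psi .$$

The matrix $\Pi=(P_{jl}^2)$ is positive semidefinite and has row sums $\alpha$. Therefore

$$|{\bf E}Y_4^3|\le C\,{\rm Tr}\,\Pi^3\le C\alpha\,{\rm Tr}\,\Pi^2=C\alpha\Psi .$$

By (c) and Hölder's inequality, the other terms of ${\bf E}Y^3$ are $O(\alpha\Psi^{3/2})$. Also

$${\bf E}[Y^4(1+e^Y)]\le C\|Y\|_8^4\le C\Psi^2.$$

Both $\alpha\Psi$ and $\Psi^2$ are $O(\alpha^2+\Phi(A))$. Taylor's formula now gives

$${\bf E}e^Y=1+\frac{N\alpha^4}{12}+O(\alpha^2+\Phi(A)).\tag{3.4}$$

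Combining (3.1)–(3.4), and noting that $-\frac18+\frac1{12}=-\frac1{24}$, we obtain the lemma. ∎

Lemmas 2 and 3 rest on one Gaussian comparison. For $\tau\in[-1,1]^N$ put

$$f_\tau(\theta)=\exp\Big\{-\frac12\sum_j(1-\tau_j^2)\sin^2y_j\Big\}\le e^{-D(\theta)/2+|\tau|^2/2}.$$

Integrals over a subspace are taken with respect to its own Lebesgue measure. For the zero subspace this is the unit mass.

**Proposition 3.** *Let $A\in{\cal H}_k$, and let $V$ be a subspace of dimension $d$ satisfying (2.3).*

*(i) If $\eta\in V$ and $|\eta|\le2R$, then $D(\eta)\ge N|\eta|^2/2$.*

*(ii) Let $\gamma_V$ be the centred Gaussian measure on $V$ with covariance ${\bf I}/N$. If $|\tau|^2\le K$ and $T\subset\{\eta\in V:N|\eta|^2\le2K\}$ is measurable, then*

$$\int_Tf_\tau\,d\eta\le(2\pi/N)^{d/2}e^{Cp^2L^3/N}\big(2\gamma_V(T)\big)^{1/2}.$$

*Proof.* Write $y_j=(a_j,\eta)$.

(i) At most $4NR^2=s$ indices have $|y_j|>1$. By (2.3), they carry at most $1/16$ of $|y|^2$. For the other indices $\sin^2y_j\ge0.7y_j^2$, and the claim follows.

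(ii) Put $\delta=2K/s$ and

$$F(\eta)=\max_{|J|\le s}\Big(\sum_{j\in J}\big(|y_j|-\sqrt\delta\big)_+^2\Big)^{1/2}.$$

On $T$ at most $s$ indices have $y_j^2>\delta$, so there $F^2=\sum_j(|y_j|-\sqrt\delta)_+^2$.

If $|y_j|\le2\sqrt\delta$, then

$$(1-\tau_j^2)\sin^2y_j\ge y_j^2-\tfrac43\delta y_j^2-4\delta\tau_j^2.$$

If $|y_j|>2\sqrt\delta$, then $y_j^2\le4(|y_j|-\sqrt\delta)^2$. Summing over $j$, we find that on $T$

$$f_\tau\le\exp\{-N|\eta|^2/2+2F^2+4\delta K\},\qquad\delta K=O(p^2L^3/N).\tag{3.5}$$

By (2.3), $F$ is a $\frac14$-Lipschitz function of the standard Gaussian vector $\sqrt N\eta$. Each $y_j$ has variance at most $p/N$ under $\gamma_V$, so

$$\gamma_V\{F>0\}\le2Ne^{-\delta N/2p}<\tfrac12 .$$

Thus $F$ has median zero. Fact (a) gives $\gamma_V\{F^2>x\}\le e^{-8x}$, whence $\int e^{4F^2}d\gamma_V\le2$. Now (ii) follows from (3.5) and the Cauchy–Schwarz inequality. ∎

*Proof of Lemma 2.* We have $\prod_j|\cos y_j|\le f_0=e^{-D/2}$. We first show that

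$$\int_{\Omega\setminus B}f_0\,d\theta\le N^{-10}I(A).\tag{3.6}$$

The part of $\Omega$ where $D\ge K$ contributes at most $2(\pi/2)^ke^{-K/2}\le G_kN^{-17p}$.

On the remaining part $|\theta|<R$, because $A$ has no resonances. Proposition 3(i), with $V={\bf R}^k$, then gives $N|\theta|^2\le2K$. The complement of $B$ has $\gamma_V$-measure at most $2Ne^{-N/8p}$. By Proposition 3(ii) and (1.2), this part contributes at most

$$2\sqrt N\,G_k\exp\Big\{\frac{Cp^2L^3}N-\frac N{16p}\Big\}\le G_ke^{-N/20p}.$$

Lemma 1 gives $I(A)\ge G_ke^{-C(1+p^2/N)}$. Since $p^2/N=o(N/p)$ and $N/p\ge N^{1/3}$, we obtain (3.6). Formula (2.4) follows from (2.1), (3.6) and Lemma 1.

For $j\ne l$, the same Fourier inversion gives

$$\sum_{\sigma:\,A\sigma=0}\sigma_j\sigma_l=-\frac{S_k^g}{G_k}\int_\Omega\sin y_j\sin y_l\prod_{i\ne j,l}\cos y_i\,d\theta .$$

The integrand is again $\Gamma$-periodic, and its modulus is at most $e\,f_0$. By (3.6), the integral over $\Omega\setminus B$ is $O(N^{-10}I(A))$. On $B$ we have

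$$-\sum_{j\ne l}w_jw_l\tan y_j\tan y_l\le\sum_j\tan^2y_j\le2|y|^2.$$

The function ${\bf 1}_B\prod_je^{y_j^2/2}\cos y_j$ is nonincreasing along every ray from the origin. Comparing with the Gaussian radial density on each ray, we get

$$\int_B|y|^2\prod_j\cos y_j\,d\theta\le k\,I(A).$$

Hence the average of $(w,\sigma)^2$ is at most $N+2k+O(N^{-8})\le N+3k$. ∎

*Proof of Lemma 3.* The sum to be estimated is at most $2^Ne^{|h|^2/2}$, and $S_k^g\ge2^NN^{-p}$. This proves the lemma when $|h|^2\ge2pL$.

Assume now that $|h|^2<2pL$, and put $\tau_j=\tanh h_j$. Then $|\tau|^2\le2pL$. We use Fourier inversion and the identity

$$|\cosh(h_j+iy_j)|^2=\cosh^2h_j\,\big(1-(1-\tau_j^2)\sin^2y_j\big).$$

They give

$$\sum_{\sigma:\,A\sigma=0}e^{(h,\sigma)}\le e^{|h|^2/2}\,\frac{S_k^g}{G_k}\int_\Omega f_\tau\,d\theta .\tag{3.7}$$

Where $D\ge K$ we have $f_\tau\le N^{-19p}$, so this part of $\Omega$ contributes at most $G_k$ to the integral. Since $A$ has no resonances, the rest of $\Omega$ lies in

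$$Z=\{\theta:|\theta|<R,\ D(\theta)<K\}.$$

Take a subspace $V$ satisfying (2.3), of dimension $d\ge k-r$. Cut $Z$ into the slices $Z_u=Z\cap(u+V)$, $u\in V^\perp$. Only $u$ with $|u|<R$ occur, and this ball has volume at most 1. It therefore suffices to bound the integral over one slice.

Fix $\theta_0\in Z_u$. If $\theta_0+\eta\in Z_u$, then $\eta\in V$ and $|\eta|\le2R$. Also $D(\eta)\le4K$, because $|\sin(x-x')|\le|\sin x|+|\sin x'|$. Proposition 3(i) gives $N|\eta|^2\le8K$. Introduce the smoothing factor $\chi(\eta)=e^{-K|\eta|^2/R^2}$. For these $\eta$ it is at least $e^{-32K^2/s}$, and so

$$\int_{Z_u}f_\tau\le e^{32K^2/s}\int_Vf_\tau(\theta_0+\eta)\chi(\eta)\,d\eta\le e^{32K^2/s}\int_Vf_\tau(\eta)\chi(\eta)\,d\eta .\tag{3.8}$$

To justify the second inequality, note that $f_\tau$ is a positive constant times $\prod_j\exp\{\frac14(1-\tau_j^2)\cos2y_j\}$. It is therefore an absolutely convergent sum of functions $\cos(\omega,\theta)$ with nonnegative coefficients. The Fourier transform of $\chi$ on $V$ is positive, and the shift by $\theta_0$ only multiplies each term of the integral by $\cos(\omega,\theta_0)\le1$.

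We split the last integral in (3.8) into three parts.

* The region $|\eta|\ge R$ contributes at most $e^{-K/2}\int_V\chi^{1/2}d\eta\le e^{-K/2}$.
* In the region where $|\eta|<R$ and $N|\eta|^2>2K$, Proposition 3(i) gives $D\ge K$. The contribution is at most $N^{-19p}$.
* The region $N|\eta|^2\le2K$ contributes at most $2(2\pi/N)^{d/2}e^{Cp^2L^3/N}$, by Proposition 3(ii).

Finally, $(2\pi/N)^{d/2}\le G_kN^{r/2}$ and $K^2/s=O(p^2L^3/N)$. Thus $\int_\Omega f_\tau\,d\theta\le G_ke^{u_r}$, and (3.7) completes the proof. ∎

*Proof of Lemma 4.* Suppose that $d(A)>r$. Then (2.3) fails on every subspace of codimension at most $r$. So we can choose, one after another, orthonormal vectors $\theta^0,\dots,\theta^r\in{\bf R}^k$ and unit vectors $w^0,\dots,w^r\in{\bf R}^N$ such that each $w^i$ has at most $s$ nonzero entries and

$$(\theta^i,Aw^i)>\sqrt N/4 .$$

The matrix $\sum_i\theta^i(w^i)^T$ has squared norm $r+1$, and its scalar product with $A$ exceeds $(r+1)\sqrt N/4$.

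Round all coordinates of these vectors towards zero to multiples of $N^{-3}$. The total absolute change in the entries of the matrix is at most $3k^2/N^2$. The resulting matrix $H$ therefore satisfies

$$|H|^2\le2(r+1),\qquad(H,A)\ge(r+1)\sqrt N/5 .$$

Since $k\le s$, the number of possible $H$ is at most

$$N^{5(k+s)(r+1)}\le e^{(r+1)N/400}.$$

For each of them, apply the hypothesis to $tH$ with $t=\sqrt N/20$. The Chebyshev inequality gives

$$\nu\{(H,A)\ge(r+1)\sqrt N/5\}\le\exp\{\Lambda-(r+1)N/200\}.$$

Summing over $H$ proves the lemma. ∎

*Proof of Lemma 5.* Put $\rho^2=C_1K/N$. For large $N$ we have $\rho\le1/2$. Each coordinate of $\theta$ has modulus at most $\pi/4$, so there is a set $Q$ of coordinates for which $w=|\theta_Q|$ lies in $[\rho,1]$. Condition on the coordinates of all $x_j$ outside $Q$, and absorb their contributions into the $b_j$.

Let $X=\sum_{i\in Q}\theta_i\varepsilon_i$ with independent uniform signs $\varepsilon_i$. Let $X'$ be an independent copy of $X$, and put $U=\sin^2(X-X')$. Then

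$${\bf E}U=\frac12\Big(1-\prod_{i\in Q}\cos^22\theta_i\Big)\ge\frac{1-e^{-w^2}}2\ge\frac{w^2}4,\qquad{\bf E}U^2\le12w^4 .$$

The Paley–Zygmund inequality gives ${\rm Prob}\{U\ge w^2/8\}\ge c$. For every real $b$ we have $\sqrt U\le|\sin(b+X)|+|\sin(b+X')|$, and therefore

$${\rm Prob}\{\sin^2(b+X)\ge\rho^2/32\}\ge c/2 .$$

The $N$ terms in the lemma are conditionally independent. With probability at least $1-e^{-c_1N}$, at least $cN/4$ of them are at least $\rho^2/32$. Their sum is then at least $cC_1K/128$, which exceeds $2K$ for a suitable absolute constant $C_1$. ∎

## References

1. Canfield, E.R.: Counting partial Hadamard matrices. Talk at the Joint Mathematics Meetings (2011)
2. Davis, D.: Counting partial Hadamard matrices in the cubic regime. arXiv:2603.30013 (2026)
3. de Launey, W., Levin, D.A.: A Fourier-analytic approach to counting partial Hadamard matrices. Cryptogr. Commun. **2**, 307–334 (2010)
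4. Feng, J., Shcherbina, M., Tirozzi, B.: On the critical capacity of the Hopfield model. Commun. Math. Phys. **216**, 139–177 (2001)
5. Ferber, A., Jain, V., Zhao, Y.: On the number of Hadamard matrices via anti-concentration. arXiv:1808.07222 (2018)
6. Halász, G.: Estimates for the concentration function of combinatorial number theory and probability. Period. Math. Hungar. **8**, 197–211 (1977)
7. Janson, S.: *Gaussian Hilbert Spaces*. Cambridge University Press, 1997
8. Kuperberg, G., Lovett, S., Peled, R.: Probabilistic existence of regular combinatorial structures. Geom. Funct. Anal. **27**, 919–972 (2017)
9. Ledoux, M.: *The Concentration of Measure Phenomenon*. American Mathematical Society, 2001
10. Young, C.: An asymptotic form of the Hadamard conjecture. arXiv:2612.12372 (2026)
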